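\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Random Weldings by Logarithmic Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Astala, Jones, Kupiainen and Saksman that, in the whole subcritical range, the circle homeomorphism defined by the exponential of the Gaussian free field has a unique conformal welding, with a H\"older continuous Riemann map. The Beltrami equation is replaced by the logarithmic energy of an explicit test function, and the main probabilistic estimate comes from a one-step recursion.
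\end{abstract}

\maketitle

\section{Introduction}

The usual source of conformally invariant random curves in the plane is Schramm's Loewner evolution \cite{Sch}, which grows a curve in time. Astala, Jones, Kupiainen and Saksman \cite{AJKS1,AJKS2} showed that a closed random curve can also be produced all at once, by gluing two discs along a random homeomorphism of their boundaries. This note contains a short proof of their theorem.

Let $\D$ be the unit disc and $\D_\infty=\Chat\setminus\overline\D$. We identify $\T=\R/\Z$ with the unit circle through $\e(t)=e^{2\pi it}$, and write circle homeomorphisms as increasing homeomorphisms $h$ of $\R$ with $h(t+1)=h(t)+1$. A \emph{welding} of $h$ consists of a Jordan curve $\Gamma$ and conformal maps $f_+$ of $\D$ and $f_-$ of $\D_\infty$ onto the two components of $\Chat\setminus\Gamma$, whose boundary values satisfy
\begin{equation}\label{weld}
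f_-(\e(t))=f_+(\e(h(t))),\qquad t\in\R .
\end{equation}

Let $X$ be the centred Gaussian field on $\T$ with covariance
\begin{equation}\label{cov}
\E\,X(s)X(t)=\log\frac1{|\e(s)-\e(t)|}=\sum_{n\neq0}\frac{\e(n(s-t))}{2|n|}.
\end{equation}
For $0\le\beta<\sqrt2$ and a regularization $X_\eps$ of $X$, the multiplicative chaos measure
\begin{equation}\label{tau}
\tau(dt)=\lim_{\eps\to0}\frac{e^{\beta X_\eps(t)}}{\E\,e^{\beta X_\eps(t)}}\,dt
\end{equation}
exists and does not depend on the regularization \cite{Ka,RV,Sha,Be}. The homeomorphism to be welded is
\begin{equation}\label{h}
h(t)=\tau([0,t))/\tau(\T),\qquad 0\le t\le 1 .
\end{equation}

\begin{theorem}[\cite{AJKS1,AJKS2}]\label{main}
Let $\beta^2<2$. Almost surely, \eqref{h} is a H\"older continuous circle homeomorphism and has a welding in which $f_+$ is H\"older continuous on $\overline\D$. Every other welding of $h$ is the image of this one under a M\"obius transformation.
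\end{theorem}

The original proof extends $h$ to the disc by the Beurling--Ahlfors formula \cite{BA} and solves a degenerate Beltrami equation by Lehto's method \cite{Le}. The distortion of the extension involves ratios $\tau(J)/\tau(J')$ at every scale, and the core of \cite{AJKS2} is the analysis of the resulting correlated Lehto integrals. The papers \cite{KMS,BK} take the same route for the harder problem of welding two independent chaos measures to each other. Sheffield's quantum zipper \cite{She} treats such pairs of measures by starting from the curve.

We construct the welding without extending $h$ and without quasiconformal maps. The diameter of an arc of $\Gamma$ is bounded by the Dirichlet integral of a test function. This is a double integral over the circle in which $h$ appears only inside a logarithm (Section \ref{s:energy}). A crude polynomial lower bound for $\tau$ at a positive fraction of the scales is therefore enough (Section \ref{s:exist}), and a short recursion shows that these scales are present (Section \ref{s:ld}). Besides textbook function theory we quote two results, both also used in \cite{AJKS2}: the moment bounds \eqref{mom} for multiplicative chaos, and the removability theorem of Jones and Smirnov \cite{JS}.

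Several ideas are borrowed. From \cite{AJKS2} we keep the plan of counting scales with a failure probability that beats a union bound, the use of a moment of order $q>1$, and the uniqueness argument. Welding by normal families, controlled through the action of $h$ on Dirichlet spaces, appears in the work of G.~L.~Jones \cite{GJ}. Related approximation and capacity arguments are due to Hamilton \cite{Ha} and Bishop \cite{Bi}. Our decomposition of $X$ is a smooth version, in the spirit of \cite{ARV}, of the white noise representation of Bacry and Muzy \cite{BM}.

\section{Logarithmic energy}\label{s:energy}

Put $d_h(s,t)=|\e(h(s))-\e(h(t))|$, and for a smooth real function $u$ on $\T$ define
\[
\En_h(u)=\iint_{\T\times\T}\log\frac1{d_h(s,t)}\;u'(s)\,u'(t)\,ds\,dt .
\]
No derivative of $h$ occurs here, and the integral converges absolutely as soon as $h^{-1}$ is H\"older continuous. The series in \eqref{cov} gives $\En_{\id}(u)=2\pi^2\sum|n|\,|\hat u(n)|^2$. This is $\pi$ times the Dirichlet integral of the harmonic extension of $u$ to $\D$, or to $\D_\infty$. If $h$ is a diffeomorphism, a change of variables gives $\En_h(u)=\En_{\id}(u\circ h^{-1})$.

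For the rest of this section $h$ is a real-analytic diffeomorphism. Gluing the two discs along $h$ gives a compact Riemann surface of genus zero. By the uniformization theorem $h$ has a welding, and $f_\pm$ extend conformally across the circle. We normalize $f_-(z)=z+O(1/z)$ at $\infty$, so that $\Gamma\subset\{|z|\le2\}$ by Koebe's theorem. We parametrize $\Gamma$ by $\gamma(t)=f_-(\e(t))$.

\begin{lemma}\label{diam}
Let $u$ be smooth with $\int_\T u\le1$, and suppose that $u$ equals a constant $n\ge2$ on a closed arc $I$ around $x$. Then
\[
\max_{t\in I}|\gamma(t)-\gamma(x)|\le 8\exp\Bigl(-\frac{n^2}{72\,(\En_{\id}(u)+\En_h(u))}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $U$ be harmonic on $\Chat\setminus\Gamma$ with boundary values $U\circ\gamma=u$. It is Lipschitz on $\C$, since $u$ and $\Gamma$ are smooth. By \eqref{weld}, the functions $U\circ f_-$ and $U\circ f_+$ are the harmonic extensions of $u$ and $u\circ h^{-1}$. Hence
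\[
U(\infty)=\int_\T u\le1,\qquad \pi\int_\C|\nabla U|^2\,dA=\En_{\id}(u)+\En_h(u)=:\En .
\]
Write $p=\gamma(x)$, let $d\le4$ be the maximum to be estimated, and let $\overline U(r)$ be the mean of $U$ on the circle $|z-p|=r$. As $U$ is harmonic for $|z-p|>4$, we have $\overline U(4)=U(\infty)\le 1$. For $d/2<r<d$ the circle meets $\gamma(I)$, where $U=n$. So for almost every such $r$,
\[
n-\overline U(r)\le\int_{|z-p|=r}|\nabla U|\,|dz|,\qquad
\overline U(r)-\overline U(4)\le\frac1{2\pi}\int_{r<|z-p|<4}\frac{|\nabla U|}{|z-p|}\,dA .
\]
Add these inequalities, average over $r\in(d/2,d)$, and apply Cauchy--Schwarz:
\[
\frac n2\le n-1\le3\int_{d/2<|z-p|<4}\frac{|\nabla U|}{|z-p|}\,dA\le3\Bigl(2\,\En\log\frac8d\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\section{Existence: good scales}\label{s:exist}

For $x\in\T$ and $k\ge2$ let
\[
B_k(x)=[x-2^{-k},x+2^{-k}],\qquad A_k(x)=B_k(x)\setminus B_{k+1}(x).
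\]
Given a finite measure $m$ on $\T$ and $M\ge1$, we say that the scale $k$ is \emph{$M$-good at $x$} if
\begin{equation}\label{good}
m(J)\ge M^{-1}\,(2^k|J|)^4\;m(B_k(x))\qquad\text{for every arc }J\subset A_k(x).
\end{equation}
The condition is unchanged when $m$ is multiplied by a constant. For Lebesgue measure every scale is $1$-good, because $2^k|J|\le\frac12$.

In the next two statements, $m$ is a probability measure on $\T$ without atoms, and $h(t)=m([0,t))$. We assume that for some $c>0$
\begin{equation}\label{lower}
m(J)\ge c|J|^4\qquad\text{for all arcs }J .
\end{equation}
Thus $h$ is a homeomorphism and $h^{-1}$ is H\"older continuous. Fix a smooth even function $\chi$, nonincreasing on $[0,\infty)$, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Our test function has one step at each good scale.

\begin{lemma}\label{test}
Let $G$ be a set of $n$ scales that are $M$-good for $m$ at $x$, and put
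\[
u(x+t)=\sum_{k\in G}\chi(2^kt),\qquad |t|\le\tfrac12 .
\]
Then $\En_h(u)\le C(M)\,n$.
\end{lemma}

\begin{proof}
Take $x=0$ and drop it from the notation. Let $w=-u'$ on $(0,\frac12)$ and $R_k=(2^{-k-1},2^{-k}]$. On each $R_k$ with $k\in G$ we have $0\le w\le C2^k$ and $\int_{R_k}w=1$, and elsewhere $w=0$. Since $u'$ is odd,
\begin{equation}\label{cross}
\En_h(u)=2\iint_{0<t<s<1/2}\Lambda(s,t)\,w(s)w(t)\,ds\,dt,\qquad
\Lambda(s,t)=\log\frac{d_h(s,-t)\,d_h(-s,t)}{d_h(s,t)\,d_h(-s,-t)} .
\end{equation}
Let $\mu$ be the smaller of the masses $m([t,s])$ and $m([-s,-t])$. The two arcs are disjoint and $\sin\pi a\ge2\min(a,1-a)$, so both factors of the denominator are at least $4\mu$. By the triangle inequality, each factor of the numerator exceeds the one below it by at most $d_h(t,-t)\le2\pi\,m([-t,t])$. Therefore
\[
\Lambda(s,t)\le2\log\bigl(1+2\,m([-t,t])/\mu\bigr).
\]

Let $s\in R_k$ and $t\in R_j$, where $k\le j$ both belong to $G$, and let $\ell=\#(G\cap[k,j))$. Applied to the two components of $A_i$, condition \eqref{good} gives $m(B_{i+1})\le\rho\,m(B_i)$ for $i\in G$, where $\rho=1-1/(8M)$. With $t^*=\max(t,2^{-k-1})$ we therefore have
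\[
m([-t,t])\le\rho^\ell\,m(B_k),\qquad \mu\ge M^{-1}\bigl(2^k(s-t^*)\bigr)^4m(B_k),
\]
the second inequality being \eqref{good} at the scale $k$. As $\log(1+a)\le8a^{1/8}$, it follows that
\[
\Lambda(s,t)\le C(M)\,\rho^{\ell/8}\,\bigl(2^k(s-t^*)\bigr)^{-1/2}.
\]
Integrating first in $s$, we see that the pair $(k,j)$ contributes at most $C(M)\rho^{\ell/8}$ to \eqref{cross}. For fixed $k$, different $j\in G$ give different $\ell$. So the sum over $j$ is at most $C(M)$, and there are $n$ values of $k$.
\end{proof}

\begin{proposition}\label{criterion}
Suppose there are $M\ge1$ and $\delta>0$ such that, for all large $N$ and all $x\in2^{-N}\Z$, at least $\delta N$ of the scales $2\le k<N$ are $M$-good for $m$ at $x$. Then $h$ has a welding in which $f_+$ is H\"older continuous on $\overline\D$.
\end{proposition}

\begin{proof}
\emph{Approximation.} Let $h_\eps$ be the convolution of $h$ with the centred Gaussian density of variance $\eps$, and let $\eps\to0$ along a sequence. Each $h_\eps$ is a real-analytic circle diffeomorphism, and $h_\eps\to h$ and $h_\eps^{-1}\to h^{-1}$ uniformly. The bound \eqref{lower} survives averaging, so $4c\,\dist(s,t)^4\le d_{h_\eps}(s,t)\le2$, with the distance taken in $\T$. By dominated convergence, $\En_{h_\eps}(u)\to\En_h(u)$ for every smooth $u$.

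Let $f_\pm^\eps$ and $\gamma_\eps$ describe the normalized welding of $h_\eps$. For large $N$ and $x\in2^{-N}\Z$, form $u$ as in Lemma \ref{test} from the $n\ge\delta N$ good scales below $N$. Then $u=n$ on $B_N(x)$, and $\int u\le\sum_{k\ge2}2^{1-k}=1$. Lemma \ref{test}, applied to $m$ and to Lebesgue measure, gives $\En_{\id}(u)+\En_h(u)\le C(M)n$. Any two points at distance at most $2^{-N}$ lie in one of the finitely many arcs $B_N(x)$. Lemma \ref{diam} now yields an $\alpha>0$ such that, for all large $N$,
\begin{equation}\label{equi}
\limsup_{\eps\to0}\ \sup_{|s-t|\le2^{-N}}|\gamma_\eps(s)-\gamma_\eps(t)|\le16\cdot2^{-\alpha N}.
\end{equation}

\emph{The limit.} The sequence $\gamma_\eps$ is bounded, and by \eqref{equi} it is equicontinuous. Pass to a subsequence that converges uniformly. Its limit $\gamma$ is H\"older continuous, again by \eqref{equi}. The boundary values of $f_-^\eps$ and $f_+^\eps$ are $\gamma_\eps$ and $\gamma_\eps\circ h_\eps^{-1}$. By the maximum principle, $f_-^\eps(z)-z$ and $f_+^\eps$ converge uniformly on the closed discs. We obtain limits $f_\pm$ with boundary values $\gamma$ and $\gamma\circ h^{-1}$, so \eqref{weld} holds.

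Since $f_-(z)=z+O(1/z)$ is not constant, the reflection principle shows that $\gamma$ is not constant on any arc. In particular $f_+$ is not constant, and both $f_\pm$ are univalent in the open discs by Hurwitz's theorem. The boundary function $\gamma\circ h^{-1}$ is H\"older continuous. Hence so is $f_+$ on $\overline\D$, by the Hardy--Littlewood theorem \cite[Ch.~5]{Du}.

\emph{The limit is a Jordan curve.} Define a continuous map $F$ of $\Chat$ by
\[
F=f_-\quad\text{on }\overline{\D_\infty},\qquad F(r\e(t))=f_+\bigl(r\e(h(t))\bigr)\quad\text{for }0\le r\le1 .
\]
The same formulas with $f^\eps_\pm$ and $h_\eps$ define homeomorphisms $F_\eps$, and $F_\eps\to F$ uniformly on $\C$. By the previous step, a fibre $F^{-1}(p)$ with $p\in\C$ consists of a closed nowhere dense subset of the unit circle and at most two other points.

Suppose that the fibre contains points $z_1\ne z_2$. The distances from $z_1$ to the points of the fibre form a nowhere dense set. So some circle $S$ about $z_1$, of radius less than $|z_1-z_2|$, misses the fibre. The curve $F_\eps(S)$ separates $F_\eps(z_1)$ from $F_\eps(z_2)$, so it meets the segment joining them. This segment shrinks to $p$, whence $p\in F(S)$, a contradiction.

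Thus $F$ is a continuous injection of the sphere into itself, and so a homeomorphism. It follows that $\Gamma=F(\partial\D)$ is a Jordan curve with complementary components $f_+(\D)$ and $f_-(\D_\infty)$.
\end{proof}

All that we need to know about the random measure is contained in the following statement, which is proved in Section \ref{s:ld}.

\begin{theorem}\label{estimate}
Let $\beta^2<2$.

{\rm(i)} There is an $a>0$ such that almost surely $c|J|^4\le\tau(J)\le C|J|^a$ for all arcs $J$, with random constants $0<c,C<\infty$.

{\rm(ii)} There are $M\ge1$ and $\delta,b>0$ such that, for all $x\in\T$ and $N\ge2/\delta$,
\[
\prob\bigl(\text{fewer than $\delta N$ scales $2\le k<N$ are $M$-good for $\tau$ at $x$}\bigr)\le2\cdot2^{-(1+b)N}.
\]
\end{theorem}

By (i), the map \eqref{h} is a H\"older continuous homeomorphism and $m=\tau/\tau(\T)$ satisfies \eqref{lower}. Sum (ii) over the $2^N$ points of $2^{-N}\Z/\Z$ and apply the Borel--Cantelli lemma. This shows that $m$ almost surely satisfies the hypothesis of Proposition \ref{criterion}, and proves the existence part of Theorem \ref{main}.

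\section{Uniqueness}\label{s:unique}

Here we argue as in \cite{AJKS2}. Jones and Smirnov \cite{JS} proved that if a bounded simply connected domain has a H\"older continuous Riemann map, then every homeomorphism of $\Chat$ that is conformal off its boundary is a M\"obius transformation.

Let $(\Gamma,f_+,f_-)$ be the welding just constructed, and let $g_\pm$ be the maps of any other welding of $h$. By \eqref{weld}, the maps $g_+\circ f_+^{-1}$ and $g_-\circ f_-^{-1}$ agree on $\Gamma$. Together they form a homeomorphism $\Psi$ of $\Chat$ that is conformal off $\Gamma$. As $f_+$ is H\"older continuous, $\Psi$ is a M\"obius transformation, and $g_\pm=\Psi\circ f_\pm$.

\section{Large deviations for the good scales}\label{s:ld}

It remains to prove Theorem \ref{estimate}. We begin by splitting $X$ into scales. Fix an odd real function $\psi\in C_c^\infty(-1,1)$ with $\int\psi^2=1$, and set $\psi_y(t)=y^{-1}\sum_{n\in\Z}\psi((t+n)/y)$. Let $W$ be white noise on $\T\times(0,\infty)$ with respect to Lebesgue measure, and define the random distribution
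\[
X(t)=\iint\psi_y(t-v)\,W(dv,dy).
\]
The $n$th Fourier coefficient of its covariance is $\int_0^\infty|\hat\psi(ny)|^2\,dy$. This vanishes for $n=0$ and equals $1/(2|n|)$ otherwise, so $X$ is the field \eqref{cov}.

Let $X_k$ be the part of the integral with $y>2^{-k}$. It is almost surely smooth, since the Fourier coefficients of its covariance decay faster than any power. We use the $X_k$ as the regularization in \eqref{tau}; the approximating measures then form a positive martingale and converge almost surely. Let $\tau_k$ be the measure built in the same way from $X-X_k$. For $k\ge2$ the definitions give three properties.

\begin{itemize}
\item[(a)] $d\tau=c_k\,e^{\beta X_k}\,d\tau_k$ for a constant $c_k>0$.
\item[(b)] The restriction of $\tau_k$ to an arc $J$ depends only on the noise in the region $\{(v,y): \dist(v,J)\le y\le2^{-k}\}$.
\item[(c)] The law of the measure $\nu(J)=2^k\tau_k(x+2^{-k}J)$ on $[-1,1]$ does not depend on $k$ or $x$.
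\end{itemize}

Indeed, by the scaling of white noise, $\nu$ is the chaos of a stationary field on $\R$ with covariance $\int_{|t|}^\infty K(s)\,ds/s$, where $K(s)=\int\psi(r)\psi(r+s)\,dr$. Since $K$ is smooth and compactly supported with $K(0)=1$, this covariance is $\log^+(1/|t|)$ plus a bounded continuous function. For every such field, every $p\in(-\infty,2/\beta^2)$ and all intervals $J\subset[-1,1]$, one has \cite[Propositions 3.5--3.7]{RV}
\begin{equation}\label{mom}
\E\,\nu(J)^p\le C_p\,|J|^{\zeta(p)},\qquad \zeta(p)=1+(p-1)\bigl(1-\tfrac12\beta^2p\bigr).
\end{equation}
We use this for $p=-1$, where $\zeta(-1)=-1-\beta^2>-3$, and for one fixed $p=q\in(1,2/\beta^2)$, where $\zeta(q)>1$.

\begin{proof}[Proof of Theorem \ref{estimate}(i)]
Let $0<a<(\zeta(q)-1)/q$. By \eqref{mom}, the sums
\[
\sum_J\frac{|J|^4}{\nu(J)}\qquad\text{and}\qquad\sum_J\Bigl(\frac{\nu(J)}{|J|^a}\Bigr)^q
\]
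over the dyadic intervals $J\subset[-1,1]$ have finite expectation. An arbitrary interval contains a dyadic interval of comparable length, and is covered by two such intervals. So, with suprema over all intervals $J\subset[-1,1]$,
\begin{equation}\label{sup}
\E\,\sup_J\frac{|J|^4}{\nu(J)}<\infty,\qquad \sup_J\frac{\nu(J)}{|J|^a}<\infty\quad\text{almost surely}.
\end{equation}
Now cover $\T$ by finitely many arcs $B_2(x)$ and use (a) and (c) with $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}(ii)]
By stationarity we may take $x=0$. In view of (a), a scale $k$ is good for $\tau$ if it is good for $\tau_k$ and $X_k$ oscillates little on $B_k$. We treat these two conditions in turn. Since $\zeta(q)>1$, we can fix successively $\theta,\lambda$ and $\delta,b$ with
\[
0<\theta<1,\quad \sigma:=\theta^{-q}2^{-\zeta(q)}<\tfrac12;\qquad 2<\lambda<1/\sigma;\qquad 0<\delta,b<1,\quad \lambda^{1-3\delta}>2^{1+b}.
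\]
A large number $L\ge1$ is chosen last. The constants $C$ below do not depend on $L$ or $N$.

\emph{The fine part of the field.} For $2\le k\le j$ let $H_{k,j}$ be the event
\[
2^k\tau_k(A_j)>L\,\theta^{\,j-k}.
\]
When $j=k$, we also include in $H_{k,k}$ the event that $2^k\tau_k(J)<L^{-1}(2^k|J|)^4$ for some arc $J\subset A_k$. By (c), \eqref{mom}, \eqref{sup} and Markov's inequality,
\begin{equation}\label{H}
\prob(H_{k,j})\le CL^{-1}\sigma^{j-k}.
\end{equation}
Call the scale $k$ \emph{spoiled} if $H_{k,j}$ occurs for some $j\ge k$. If $k$ is not spoiled, then summing over $j$ gives $2^k\tau_k(B_k)\le L/(1-\theta)$. Hence $k$ is $L^2/(1-\theta)$-good for $\tau_k$.

Let $S_k$ be the number of spoiled scales in $[k,N)$, so that $S_k=0$ for $k\ge N$. If $k$ is not spoiled, then $S_k=S_{k+1}$. If $H_{k,j}$ occurs, we use the trivial bound $S_k\le j-k+3+S_{j+3}$. Thus
\begin{equation}\label{rec}
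\lambda^{S_k}\le\lambda^{S_{k+1}}+\sum_{j\ge k}\mathbf 1_{H_{k,j}}\,\lambda^{j-k+3}\,\lambda^{S_{j+3}} .
\end{equation}
Write $|v|$ for the distance from $v$ to $0$ in $\T$. By (b), the event $H_{k,j}$ depends only on the noise in $\{|v|+y\ge2^{-j-1}\}$, while $S_{j+3}$ depends only on the noise in $\{|v|+y\le3\cdot2^{-j-3}\}$. These regions are disjoint, so $H_{k,j}$ and $S_{j+3}$ are independent. Take expectations in \eqref{rec}, and use \eqref{H}, $S_{j+3}\le S_{k+1}$ and $\sigma\lambda<1$, to get
\[
\E\,\lambda^{S_k}\le(1+C/L)\;\E\,\lambda^{S_{k+1}} .
\]
Hence $\E\,\lambda^{S_2}\le(1+C/L)^N$, and for $L$ large
\begin{equation}\label{fine}
\prob\bigl(S_2\ge(1-3\delta)N\bigr)\le\Bigl(\frac{1+C/L}{\lambda^{1-3\delta}}\Bigr)^N\le2^{-(1+b)N}.
\end{equation}

\emph{The coarse part of the field.} The oscillation of $X_k$ on $B_k$ is at most $O_k=\int_{B_k}|X_k'|$. Put $\xi_1=X_2$ and $\xi_i=X_{i+1}-X_i$ for $i\ge2$. These fields are independent, and $X_k=\sum_{i<k}\xi_i$. Therefore
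\[
\sum_{k=2}^{N-1}O_k\le\sum_{i=1}^{N-1}\Theta_i,\qquad\Theta_i=\sum_{k>i}\int_{B_k}|\xi_i'(t)|\,dt .
\]
Since $\sum_{k>i}|B_k|=2^{1-i}$, the variable $\Theta_i$ is the average of $2^{1-i}|\xi_i'(t)|$ with respect to a probability measure in $t$. The Gaussian variables $2^{1-i}\xi_i'(t)$ have uniformly bounded variance; for $i\ge2$ it equals $6\int(\psi')^2$. So $\E\,e^{\Theta_i}\le C$ by Jensen's inequality. The $\Theta_i$ are independent, and for $L$ large we obtain
\begin{equation}\label{coarse}
\prob\bigl(O_k>L\text{ for at least $\delta N$ scales }2\le k<N\bigr)\le C^Ne^{-\delta LN}\le4^{-N}.
\end{equation}

Outside the events in \eqref{fine} and \eqref{coarse}, at least $2\delta N-2\ge\delta N$ of the scales $2\le k<N$ are not spoiled and satisfy $O_k\le L$. By (a), each of them is $M$-good for $\tau$ with $M=e^{\beta L}L^2/(1-\theta)$. This proves Theorem \ref{estimate}, and with it Theorem \ref{main}.
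\end{proof}

\end{document}
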